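\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ex1}[Thm]{Example}

\newcommand{\Z}{\mathbb{Z}}

\title[Representation types via a finite graph]{Representation types of fractional Brauer graph algebras of type MS via a finite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Liu characterized the representation-finite and the domestic fractional Brauer graph algebras of type MS by the reduced form and by the fundamental group of the defining graph $E$. We give a short proof of both characterizations. From $E$ we write down an ordinary finite graph whose components all have the same first Betti number $\beta$. We show that the algebra is representation-finite exactly when $\beta=0$ and domestic exactly when $\beta=1$, and that the fundamental group of $E$ is a semidirect product $F_\beta\rtimes\mathbb{Z}$. As a consequence, the representation type is given by the sign of an explicit rational number.
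\end{abstract}

\maketitle

\section{Introduction}

Fractional Brauer graph algebras of type MS (abbr. $f_{ms}$-BGAs) were introduced by Li and Liu in \cite{LL}. They are self-injective and special biserial, and they include the Brauer graph algebras (abbr. BGAs). Such an algebra $A_E$ is defined by a fractional Brauer graph of type MS (abbr. $f_{ms}$-BG) $E$, to which one also attaches a fundamental group $\Pi(E)$ \cite{LL2} and a Brauer graph (abbr. BG) $R_E$, its reduced form \cite{LL3}. The representation types of BGAs are known (see \cite{BS}), and those of $f_{ms}$-BGAs are described by the following theorem. As in \cite{LL3}, the word \emph{domestic} includes being representation-infinite.

\begin{Thm}\label{main} {\rm(\cite[Theorems 1.2 and 1.3]{LL3}; see Theorems \ref{reduced} and \ref{group-type})}
Let $E$ be a finite connected $f_{ms}$-BG, and work over an algebraically closed field. Then
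\begin{itemize}
\item[(1)] $A_E$ is representation-finite (resp. domestic) if and only if $A_{R_E}$ is;
\item[(2)] $A_E$ is representation-finite if and only if $\Pi(E)\cong\Z$;
\item[(3)] $A_E$ is domestic if and only if $\Pi(E)\cong\Z\oplus\Z$ or $\Pi(E)\cong\langle a,b\mid a^2=b^2\rangle$.
\end{itemize}
\end{Thm}

In \cite{LL3}, part (1) is proved by lifting bands along coverings of Brauer $G$-sets. Parts (2) and (3) take much more work: a normal form for walks, a Van Kampen theorem, the classification of representation-finite and domestic BGAs, Schreier rewriting in separate cases, and a study of centers and abelianizations. Two later results are related to (1). Guo, Li and Liu \cite{GLL} proved that a Galois covering between special biserial algebras preserves the representation type, and Xing \cite{X} compared the skew group algebra of $A_E$ under the Nakayama automorphism with a BGA or a skew-BGA. We know of no other proof of (2) and (3).

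Our proof uses none of these tools. Instead of dividing $E$ by its Nakayama automorphism $\sigma$ at once, we first pass to $E\times\Z$, where the second coordinate records how far one has turned around the vertices, and divide by $\sigma$ afterwards. The quotient $\Gamma_E$ is an ordinary finite graph, with no multiplicities and no double half-edges, and its components are isomorphic to each other. Both sides of (2) and (3) can be read from it.

\begin{Thm}\label{graph-intro} {\rm(see Theorems \ref{betti} and \ref{free-by-cyclic})}
With $E$ as above, let $\beta$ be the first Betti number of a component of $\Gamma_E$. Then
\begin{itemize}
\item[(1)] $A_E$ is representation-finite (resp. domestic) if and only if $\beta=0$ (resp. $\beta=1$);
\item[(2)] $\Pi(E)$ is a semidirect product $F_\beta\rtimes\Z$, where $F_\beta$ is free of rank $\beta$.
\end{itemize}
\end{Thm}

The three groups in Theorem \ref{main} are precisely the groups $F_\beta\rtimes\Z$ with $\beta\leq1$, so no case analysis on $E$ is needed. The only results we quote from representation theory are the reduction of $A_E$ to a string algebra and the standard criterion in terms of bands (Theorem \ref{band-criterion}), both of which are also used in \cite{LL3}.

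Several ideas are borrowed. Our proof of Theorem \ref{main}(1) is a shortened form of the one in \cite{LL3}: it uses the same quotient maps and the same cutting of bands into direct and inverse pieces. Testing domesticity on one-sided infinite strings goes back to Ringel (see \cite{PP}), and Lemma \ref{quiver} is a variant of Ufnarovskii's growth criterion \cite{U}. The graph $\Gamma_E$ is akin to the multiplicity-free covers of BGs due to Green, Schroll and Snashall \cite{GSS} and to Asashiba \cite{A}. Theorem \ref{graph-intro}(2) is an explicit instance of the fact that generalized Baumslag--Solitar groups with nontrivial center are free-by-cyclic \cite[Section 4]{L}; we prove it directly. Our contribution is the observation that one graph accounts for both the bands of $A_E$ and the group $\Pi(E)$. The descriptions of Auslander--Reiten components in \cite{LL3} are separate results and are not treated here.

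Section 2 recalls the definitions, introduces rays and proves Theorem \ref{main}(1). Section 3 constructs $\Gamma_E$ and proves Theorem \ref{graph-intro} and the rest of Theorem \ref{main}. Section 4, which is not needed for these proofs, derives a numerical criterion and the possible shapes of $E/\langle\sigma\rangle$.

\section{Rays and the reduced form}

We fix an algebraically closed field $k$. Paths, words and walks are composed from right to left, and finite sets count as countable.

\subsection{Review on fractional Brauer graphs of type MS}
\

\begin{Def} {\rm(cf. \cite[Section 2]{LL3})}
By a Brauer $G$-set we mean a set $X$ with a permutation $g$, an involution $\tau$ and a function $d:X\to\Z_{>0}$, such that $d(gx)=d(x)$ for all $x$ and the permutation $\sigma:x\mapsto g^{d(x)}x$ commutes with $\tau$. It is an $f_{ms}$-BG if $\tau$ has no fixed point, and a BG if in addition it is finite and $\sigma=\mathrm{id}$.
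\end{Def}

The elements of $X$ are its \emph{half-edges}, the $g$-orbits are its \emph{vertices}, and the $\tau$-orbits of size two are its \emph{edges}. A fixed point of $\tau$ is a \emph{double half-edge}. We call $X$ \emph{connected} if $\langle g,\tau\rangle$ acts transitively. The \emph{Nakayama automorphism} $\sigma$ commutes with $g$ and $\tau$ and preserves $d$, so $X/\langle\sigma\rangle$ is again a Brauer $G$-set.

From now on $E$ is a finite connected $f_{ms}$-BG and $B=E/\langle\sigma\rangle$. If $B$ has no double half-edge, the \emph{reduced form} of $E$ is $R_E=B$. Otherwise $R_E=B\times\{1,2\}$, where $g$ and $d$ are given by the first coordinate, and $\tau(x,i)$ is $(\tau x,i)$ if $\tau x\neq x$ and $(x,3-i)$ if $\tau x=x$. In both cases $R_E$ is a connected BG.

The quiver $Q_E$ has the edges $P(e)=\{e,\tau e\}$ as vertices, and an arrow $L(e):P(e)\to P(ge)$ for each $e\in E$. For $i>0$ put
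$$p(e,i)=L(g^{i-1}e)\cdots L(ge)L(e).$$
The algebra $A_E$ is the quotient of $kQ_E$ by the relations
$$p(e,d(e))=p(\tau e,d(\tau e)),\qquad p(e,d(e)+1)=0,\qquad L(h)L(e)=0\quad(h\neq ge).$$
It is self-injective and special biserial \cite[Proposition 6.6]{LL}, and its socle is spanned by the paths $p(e,d(e))$. Hence $\overline{A}_E=A_E/\mathrm{soc}(A_E)$ is a string algebra whose nonzero paths of positive length are the $p(e,i)$ with $0<i<d(e)$.

A \emph{string} of a string algebra is a composable word in the arrows and their formal inverses, in which no letter is next to its own inverse and no subword is a zero path or the inverse of one. A \emph{band} is a closed string of positive length which is not a proper power and whose powers are all strings.

\begin{Thm}\label{band-criterion} {\rm(\cite{BR}, \cite[Theorem 2.1]{ES})}
A self-injective special biserial $k$-algebra $A$ is representation-finite if and only if $A/\mathrm{soc}(A)$ has no band. It is domestic if and only if the set of bands of $A/\mathrm{soc}(A)$ is finite and nonempty.
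\end{Thm}

Bands are usually counted up to rotation and inversion. Each class is finite, so this does not affect the statement.

\subsection{Rays and bands}
\

In this subsection we replace bands by sequences of integers, which do not change on passing to a quotient.

\begin{Def}
Let $X$ be a Brauer $G$-set and $x_0\in X$. A ray at $x_0$ is an infinite sequence of integers $(i_1,i_2,\dots)$ such that
$$0<i_j<d(x_{j-1})\quad\text{for all }j\geq1,\qquad\text{where }x_j=\tau g^{i_j}x_{j-1}.$$
We write $S(x_0)$ for the set of rays at $x_0$, and $S(X)=\bigcup_{x\in X}S(x)$.
\end{Def}

If a map $f:X\to Y$ commutes with $g$ and $\tau$ and preserves $d$, then $S(x)=S(f(x))$ by the definition. Therefore
\begin{equation}\label{invariance}
S(X)=S(Y)\quad\text{whenever such a map $f$ is surjective.}
\end{equation}

Call a closed path of positive length in a quiver \emph{primitive} if it is not a proper power. An \emph{infinite path} has a first arrow and no last one.

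\begin{Lem}\label{quiver}
A finite quiver has a primitive closed path if and only if it has an infinite path. It has finitely many primitive closed paths if and only if it has countably many infinite paths.
\end{Lem}

\begin{proof}
The first claim is clear. A \emph{return} at a vertex $v$ is a closed path of positive length which visits $v$ only at its two ends. Every closed path at $v$ is uniquely a product of returns. If some vertex has two different returns $u$ and $w$, then the paths $uw^n$ are all primitive, and the infinite products of $u$ and $w$ give uncountably many infinite paths.

Suppose instead that each vertex has at most one return. Then every primitive closed path is a return, so there are finitely many. An infinite path visits some vertex infinitely often, and after its first visit it repeats the return at that vertex. It is thus determined by a finite initial segment, so there are countably many infinite paths.
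\end{proof}

\begin{Prop}\label{rays}
$A_E$ is representation-finite if and only if $S(E)$ is empty, and domestic if and only if $S(E)$ is nonempty and countable.
\end{Prop}

\begin{proof}
For $0<i<d(e)$ put $p(e,-i)=p(g^{-i}e,i)^{-1}$. A nonempty string of $\overline{A}_E$ made only of arrows, or only of inverse arrows, equals $p(e,i)$ for a unique pair $(e,i)$ with $0<|i|<d(e)$. It runs from $P(e)$ to $P(g^ie)$. If $i$ and $j$ have opposite signs, then $p(h,j)p(e,i)$ is a string exactly when $P(h)=P(g^ie)$ and the two letters that meet do not cancel. They cancel exactly when $h=g^ie$. So the condition is $h=\tau g^ie$.

Let $D$ be the quiver with vertex set $E\times\{1,-1\}$ and with one arrow
$$(e,\varepsilon)\longrightarrow(\tau g^ie,-\varepsilon)$$
for each integer $i$ with $0<\varepsilon i<d(e)$. This arrow stands for the string $p(e,i)$. A band contains both arrows and inverse arrows, since $\overline{A}_E$ is finite dimensional. Cutting it at every change of direction identifies bands up to rotation with primitive closed paths of $D$ up to rotation.

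Label the above arrow by the residue of $i$ modulo $d(e)$. The arrows starting at $(e,\varepsilon)$ carry each of the labels $1,\dots,d(e)-1$ once, and the one labeled $j$ ends at $(\tau g^je,-1)$ or at $(\sigma^{-1}\tau g^je,1)$. As $\sigma$ commutes with $g$ and $\tau$ and preserves $d$, reading off the labels is a bijection from the infinite paths starting at $(e,\varepsilon)$ to $S(e)$. Now apply Lemma \ref{quiver} and Theorem \ref{band-criterion}.
\end{proof}

\begin{Thm}\label{reduced}
$A_E$ is representation-finite (resp. domestic) if and only if $A_{R_E}$ is.
\end{Thm}

\begin{proof}
Applying \eqref{invariance} to the projections $E\to B$ and $R_E\to B$ gives $S(E)=S(R_E)$. Use Proposition \ref{rays} for $E$ and for $R_E$.
\end{proof}

\section{A finite graph and the fundamental group}

In this section we construct $\Gamma_E$ and compute from it first the representation type of $A_E$ and then the group $\Pi(E)$. Fix $e_0\in E$.

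\subsection{The graph $\Gamma_E$}
\

Let $N$ be the least common multiple of the numbers $d(e)$. On $\widetilde{E}=E\times\Z$ define
$$g(e,t)=\Bigl(ge,\ t+\frac{N}{d(e)}\Bigr),\qquad\tau(e,t)=(\tau e,t),\qquad d(e,t)=d(e).$$
Then $\sigma(e,t)=(\sigma e,t+N)$, which commutes with $\tau$, so $\widetilde{E}$ is a Brauer $G$-set. We set
$$\Gamma_E=\widetilde{E}/\langle\sigma\rangle$$
and write $\bar{x}$ for the class of $x\in\widetilde{E}$. Every $\sigma$-orbit lies in a $g$-orbit, so $\widetilde{E}$ and $\Gamma_E$ have the same vertices.

\begin{Lem}\label{graph}
\begin{itemize}
\item[(1)] $\Gamma_E$ has $N|E|$ half-edges, and none of them is double. Thus it is an ordinary finite graph, possibly with loops and multiple edges.
\item[(2)] $g^i\bar{x}=\bar{x}$ if and only if $d(x)$ divides $i$. Thus the vertex of $\bar{x}$ has exactly $d(x)$ half-edges.
\item[(3)] All components of $\Gamma_E$ are isomorphic.
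\end{itemize}
\end{Lem}

\begin{proof}
(1) Each $\sigma$-orbit contains exactly one pair $(e,t)$ with $0\leq t<N$, and $\tau$ permutes these pairs without fixed points.

(2) If $g^ix=\sigma^jx$, the second coordinates give $i=jd(x)$. The converse holds by the definition of $\sigma$.

(3) The shift $(e,t)\mapsto(e,t+1)$ induces an automorphism of $\Gamma_E$. As $E$ is connected, every component contains the class of some $(e_0,t)$. So the powers of the shift permute the components transitively.
\end{proof}

Let $\beta$ be the first Betti number of a component of $\Gamma_E$, that is, the number of its edges outside a spanning tree. We record a path in $\Gamma_E$ by the half-edges $y_1,y_2,\dots$ through which it leaves the successive vertices, so that $y_{j+1}$ lies at the vertex of $\tau y_j$. The path \emph{backtracks} at $j$ if $y_{j+1}=\tau y_j$, and it is \emph{reduced} if it never backtracks.

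\begin{Thm}\label{betti}
$A_E$ is representation-finite if and only if $\beta=0$, and domestic if and only if $\beta=1$.
\end{Thm}

\begin{proof}
Applying \eqref{invariance} to $\widetilde{E}\to E$ and $\widetilde{E}\to\Gamma_E$ gives $S(E)=S(\Gamma_E)$. By Lemma \ref{graph}(2), a path is reduced exactly when $y_{j+1}=g^{i_j}\tau y_j$ with $0<i_j<d(\tau y_j)$ for all $j$, and then the $i_j$ are unique. So the infinite reduced paths beginning with $y_1$ correspond bijectively to the rays at $\tau y_1$.

Choose a spanning tree in a component. An infinite reduced path crosses the $\beta$ remaining edges infinitely often. Before the first crossing, and between two crossings, it follows the unique reduced path in the tree. Hence the infinite reduced paths from a given vertex correspond to the infinite reduced words in $\beta$ letters and their inverses. There is no such word if $\beta=0$, there are two if $\beta=1$, and there are uncountably many if $\beta\geq2$. Proposition \ref{rays} finishes the proof.
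\end{proof}

\subsection{The fundamental group of $E$}
\

A \emph{walk} in $E$ is a starting half-edge together with a finite word in $g,g^{-1},\tau$, whose letters are applied one after another. \emph{Homotopy} of walks is generated by the following replacements of subwalks, where $e$ is the starting point of the subwalk:
\begin{equation}\label{homotopy}
gg^{-1}\sim g^{-1}g\sim\tau\tau\sim1,\qquad\tau g^{d(e)}\sim g^{d(\tau e)}\tau.
\end{equation}
The \emph{fundamental group} $\Pi(E)$ consists of the homotopy classes of closed walks at $e_0$. (The definition in \cite[Section 3]{LL2} also allows a stationary step from $e$ to $e$, declared to be trivial. Erasing these steps turns each relation there into an identity or into one of \eqref{homotopy}, so the group is the same.) Iterating and inverting the last relation gives
\begin{equation}\label{slide}
\tau g^{nd(e)}\sim g^{nd(\tau e)}\tau\qquad(n\in\Z).
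\end{equation}

\begin{Thm}\label{free-by-cyclic}
$\Pi(E)$ is a semidirect product $F_\beta\rtimes\Z$.
\end{Thm}

\begin{proof}
Lift a walk $w$ starting at $e_0$ to $\widetilde{E}$ by applying the same word to $(e_0,0)$, and let $\omega(w)$ be the second coordinate of the endpoint. The two sides of each relation in \eqref{homotopy} change the second coordinate by the same amount, namely $0$ or $N$. So $\omega$ is a homomorphism $\Pi(E)\to\Z$. It is positive on the walk going once around the vertex of $e_0$. Its image is therefore infinite cyclic, and $\Pi(E)\cong K\rtimes\Z$ with $K=\ker\omega$. Let $v_0$ be the vertex of $(e_0,0)$. It remains to prove that $K\cong\pi_1(\Gamma_E,v_0)$, a free group of rank $\beta$.

The elements of $K$ are the classes of the walks whose lifts are closed. Such a walk $w$ gives a closed path $\phi(w)$ at $v_0$: a step $g^{\pm1}$ of the lift stays at its vertex, and a step $\tau$ from $x$ leaves the vertex through $\bar{x}$. The relations $gg^{-1}\sim g^{-1}g\sim1$ do not change $\phi(w)$, and $\tau\tau\sim1$ removes a backtrack. The last relation does not change $\phi(w)$ either, because $g^{d(x)}\bar{x}=\bar{x}$. We obtain a homomorphism $\phi:K\to\pi_1(\Gamma_E,v_0)$.

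\emph{$\phi$ is surjective.} Given a closed path $y_1,\dots,y_m$ at $v_0$, start at $(e_0,0)$. For $j=1,\dots,m$, apply a power of $g$ to reach an element of the class $y_j$, and then apply $\tau$. This ends in the $g$-orbit $v_0$, and one more power of $g$ leads back to $(e_0,0)$.

\emph{$\phi$ is injective.} Represent an element of $\ker\phi$ by a walk
$$w=g^{i_m}\tau\cdots\tau g^{i_1}\tau g^{i_0}$$
with $m$ minimal. If $m>0$, then $\phi(w)$ is a nonempty null-homotopic path in a graph, so it backtracks. This means that the lift of $w$ has a subwalk $\tau g^i\tau$ whose middle part starts at some $x$ with $g^i\bar{x}=\bar{x}$. By Lemma \ref{graph}(2) we have $i=nd(x)$ for some $n\in\Z$. Then \eqref{slide} gives $\tau g^i\tau\sim g^{nd(\tau x)}\tau\tau\sim g^{nd(\tau x)}$, contrary to the minimality of $m$. So $w=g^{i_0}$, and $\omega(w)=0$ forces $i_0=0$.
\end{proof}

\begin{Thm}\label{group-type}
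$A_E$ is representation-finite if and only if $\Pi(E)\cong\Z$. It is domestic if and only if $\Pi(E)\cong\Z\oplus\Z$ or $\Pi(E)\cong\langle a,b\mid a^2=b^2\rangle$.
\end{Thm}

\begin{proof}
We use Theorem \ref{free-by-cyclic}. If $\beta=0$, then $\Pi(E)\cong\Z$. If $\beta=1$, then $\Pi(E)$ is $\Z\oplus\Z$ or $\langle u,a\mid aua^{-1}=u^{-1}\rangle$, and the substitution $b=ua$ turns the latter into $\langle a,b\mid a^2=b^2\rangle$. These two groups are solvable and not cyclic. If $\beta\geq2$, then $\Pi(E)$ is not solvable. So the group tells the three cases apart, and Theorem \ref{betti} applies.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{Ex1}
Let $E$ be a single edge joining two vertices, with $d$ taking the values $p$ and $q$. Then $\Pi(E)=\langle a,b\mid a^p=b^q\rangle$. For $p=q=2$, the graph $\Gamma_E$ is a cycle of length two and $A_E$ is domestic. For coprime $p$ and $q$, it is the complete bipartite graph $K_{p,q}$, so $\beta=(p-1)(q-1)$. Here Theorem \ref{free-by-cyclic} is the classical decomposition of a torus knot group.
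\end{Ex1}

\section{Representation-finite and domestic $f_{ms}$-BGAs}

In this section we make Theorem \ref{betti} explicit. For a finite Brauer $G$-set $X$ put
$$\chi(X)=\sum_{x\in X}\Bigl(\frac{1}{d(x)}-\frac12\Bigr).$$
For a BG this is the usual orbifold Euler characteristic, with the multiplicities as the orders of the vertex groups.

\begin{Prop}\label{euler}
$A_E$ is representation-finite if and only if $\chi(E)>0$, and domestic if and only if $\chi(E)=0$.
\end{Prop}

\begin{proof}
By Lemma \ref{graph} and its proof, $\Gamma_E$ has $N\sum_{e\in E}1/d(e)$ vertices and $N|E|/2$ edges. If it has $c$ components, then $c(1-\beta)=N\chi(E)$. Apply Theorem \ref{betti}.
\end{proof}

Since $\sigma$ is trivial on $B$, the \emph{f-degree} $m_v=d(x)/|v|$ of a vertex $v\ni x$ of $B$ is an integer. We recover the lists in \cite[Section 3]{LL3}, which for $\sigma=\mathrm{id}$ are the known lists for BGAs.

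\begin{Cor}
Let $B$ have $n$ vertices, $s$ edges and $l$ double half-edges. Then $A_E$ is representation-finite if and only if $s=n-1$ and $l+|\{v\mid m_v>1\}|\leq1$. It is domestic exactly in the following cases:
\begin{itemize}
\item[(1)] $s=n-1$, $l=2$, and all $m_v$ equal $1$;
\item[(2)] $s=n-1$, $l=0$, two of the $m_v$ equal $2$, and the others equal $1$;
\item[(3)] $s=n$, $l=0$, and all $m_v$ equal $1$.
\end{itemize}
\end{Cor}

\begin{proof}
As $\sigma$ commutes with the transitive group $\langle g,\tau\rangle$, all its orbits on $E$ have the same size $r$. Hence $\chi(E)=r\chi(B)$, and
$$1-\chi(B)=(s-n+1)+\frac{l}{2}+\sum_v\Bigl(1-\frac{1}{m_v}\Bigr).$$
Here $s-n+1\geq0$ because $B$ is connected. Each double half-edge contributes $\frac12$, and each vertex with $m_v>1$ contributes a number in $[\frac12,1)$. So the right-hand side is less than $1$ exactly under the first stated condition. It equals $1$ exactly in cases (1)--(3) and in one further case, where $l=1$ and some $m_v$ equals $2$. By Proposition \ref{euler}, it remains to exclude that case.

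If $l>0$, then $\tau e=\sigma^je$ for some $e$ and $j$. Thus $\sigma^je\neq e=\sigma^{2j}e$, and $r$ is even. For $h\in E$ lying over a vertex $v$ of $B$, write $g^{|v|}h=\sigma^ih$. Then $\sigma h=g^{m_v|v|}h=\sigma^{im_v}h$, so $im_v\equiv1\pmod r$ and $m_v$ is odd.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} H. Asashiba, Smash products of group weighted bound quivers and Brauer graphs, arXiv:1709.09289.

\bibitem{BS} R. Bocian and A. Skowro\'nski, Symmetric special biserial algebras of Euclidean type, Colloq. Math. 96 (2003), 121--148.

\bibitem{BR} M. C. R. Butler and C. M. Ringel, Auslander--Reiten sequences with few middle terms and applications to string algebras, Comm. Algebra 15 (1987), 145--179.

\bibitem{ES} K. Erdmann and A. Skowro\'nski, On Auslander--Reiten components of blocks and self-injective biserial algebras, Trans. Amer. Math. Soc. 330 (1992), 165--189.

\bibitem{GSS} E. L. Green, S. Schroll and N. Snashall, Group actions and coverings of Brauer graph algebras, arXiv:1112.2199.

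\bibitem{GLL} J. Guo, N. Li and Y. Liu, Some results on representation type and Galois covering with application to the associated graded algebras of biserial fractional Brauer graph algebras, arXiv:2610.25274.

\bibitem{L} G. Levitt, Generalized Baumslag--Solitar groups: rank and finite index subgroups, arXiv:1304.7582.

\bibitem{LL} N. Li and Y. Liu, Fractional Brauer configuration algebras I: definitions and examples, arXiv:2406.11468.

\bibitem{LL2} N. Li and Y. Liu, Fractional Brauer configuration algebras II: covering theory, arXiv:2412.13445.

\bibitem{LL3} N. Li and Y. Liu, Fractional Brauer configuration algebras III: fractional Brauer graph algebras of type MS, arXiv:2412.13449.

\bibitem{PP} G. Puninski and M. Prest, Ringel's conjecture for domestic string algebras, arXiv:1407.7470.

\bibitem{U} V. A. Ufnarovskii, A growth criterion for graphs and algebras defined by words, Math. Notes 31 (1982), 238--241.

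\bibitem{X} B. Xing, Two-term tilting complexes of biserial fractional Brauer graph algebras, arXiv:2605.27738.

\end{thebibliography}

\end{document}
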